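\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Spin Accumulation and Thermodynamics near Full Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a magnetic field has nearly emptied the minority-spin band of a
two-dimensional electron gas, the electrons left in that band are not weakly
interacting, however dense the gas. In this article I derive both spin-subsystem
chemical potentials throughout this regime from the many-body Hamiltonian, with
proven error bounds. The layer has an arbitrarily small nonzero thickness, and
the density tends to infinity together with a slowly growing system size. The
step in chemical potential which Hartree-Fock theory predicts at saturation is
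absent. Its place is taken by a cusp, with slopes $\pm1/2$ with respect to the
Zeeman energy and a height equal to one quarter of the screened interaction at
zero separation.
\end{abstract}

\section{Introduction}

The chemical potential $\mu$ of an ideal two-dimensional electron gas does not
depend on the Zeeman energy $h=g^*\mu_BH$ until the minority band is empty. Any
field dependence below saturation is therefore an interaction effect. MacDonald
\cite{macdonald} named $d\mu/dh$ the {\em inverse magnetic compressibility},
showed that it governs how a spin accumulation shifts the two subsystem chemical
potentials, and expressed it exactly through three local-field corrections. He
estimated these corrections in the Hartree-Fock approximation, which predicts a
jump to full polarization.

Later work has given two pictures. Zhang and Das Sarma \cite{zhang} summed ring
diagrams and found that the jump persists even at high density. Zala, Narozhny,
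Aleiner and Fal'ko \cite{zala} argued that majority electrons screen the minority
interaction to a dipolar form, and obtained a continuous approach to saturation.
Their theory applies at any coupling, provided that the polarized gas is a Fermi
liquid and the minority mass is positive. It is an expansion for
$n_\dn a_B^2\ll1$, where $a_B$ is the Bohr radius. The Hartree-Fock jump, however,
ends at a value of $n_\dn a_B^2$ which stays finite at high density, and an
expansion about $n_\dn=0$ cannot exclude a competing minimum of that kind.

In this article I find the high-density equation of state for {\em all} values of
$n_\dn a_B^2$, without assuming a Fermi liquid or selecting diagrams. The central
step is a proof that Thomas-Fermi screening of the minority electrons is
asymptotically exact. Induced interactions between impurities have been derived
rigorously for an {\em ideal} Fermi sea \cite{pickl,cardenas}. Here the Fermi sea
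interacts. Rigorous expansions of its energy reach the correlation term
\cite{casadei}, which grows with the Fermi wavevector, whereas the differences
needed here are of order one. I therefore estimate these differences directly.

Section~\ref{sec:thermo} defines the model and states the results.
Section~\ref{sec:measure} describes their experimental signature.
Section~\ref{sec:micro} contains the proofs, and Section~\ref{sec:summary} sums up
what has and has not been established.

\section{Thermodynamic Density-of-States Matrix near Saturation}
\label{sec:thermo}

I work at zero temperature, with lengths in effective Bohr radii and energies in
effective Rydbergs. The band energy is $p^2$ and the density of states per spin
is $D=1/4\pi$. The subsystem chemical potentials are $\mu_{\up,\dn}=\mu\pm h/2$,
and the local-field corrections are defined by
$d\mu_s=D^{-1}dn_s+\sum_{s'}F_{ss'}\,dn_{s'}$. At fixed total density $n$
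\cite{macdonald},
\begin{equation}
\frac{d\mu}{dh}=\frac{F_{\up\up}-F_{\dn\dn}}
{2\,[\,2D^{-1}+F_{\up\up}+F_{\dn\dn}-2F_{\up\dn}\,]} .
\label{imc}
\end{equation}

For the interaction I take the common finite-thickness form $2/(r^2+w^2)^{1/2}$
\cite{thickness}, with $0<w\le1$. Its transform and its Thomas-Fermi screened
counterpart \cite{stern} are
\begin{equation}
V(q)=\frac{4\pi e^{-qw}}{q},\qquad
W(q)=\frac{V(q)}{1+DV(q)}=\frac{4\pi}{1+qe^{qw}} .
\label{VW}
\end{equation}
Place $N$ up-spin electrons at $r_i$ and $M$ down-spin electrons at $r'_j$ in a
periodic square of area $A=L^2$. With $\rho_q=\sum_ie^{iq\cdot r_i}$ and
$\sigma_q=\sum_je^{iq\cdot r'_j}$,
\begin{equation}
\mathcal H=T_\up+T_\dn+\frac1{2A}\sum_{q\ne0}V(q)\,|\rho_q+\sigma_q|^2 .
\label{ham}
\end{equation}
This is the jellium Hamiltonian, Madelung term included, plus a constant $1/w$ per
electron. Its ground-state energy is $E(N,M)$.

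I take a closed majority shell, $N=\#\{j\in\mathbb Z^2:|j|\le R\}$, and put
$k_F=2\pi R/L$. Call $R$ {\em admissible} if
\begin{equation}
{\rm dist}(R|\ell|,\mathbb Z)\ge\frac{1}{|\ell|^3\ln R}
\quad\mbox{for all }\ell\in\mathbb Z^2\setminus\{0\}.
\label{adm}
\end{equation}
This keeps rows of allowed wavevectors from grazing the Fermi circle. Since
$\sum|\ell|^{-3}$ converges, the condition excludes only a fraction $O(1/\ln R)$
of a unit interval near $R$.

Let $\W(r)$ be the real-space form of $W$, and $\W_L$ its sum over periodic
images. Let $E_W(M)$ be the ground-state energy of $M$ spinless fermions in the
same cell with pair potential $\W_L$.

\begin{theorem}
There is an $\alpha>0$ with the following property. Let $R$ be admissible, let
$k_F$ be large, and put $Z=k_F^\alpha$. If $1\le L\le Z$, $Z^{-1}\le w\le1$ and
$M\le Zk_F^{1/2}$, then
\begin{equation}
\Big|E(N,M)-E(N,0)-E_W(M)-\frac M2\W_L(0)+\frac{M^2}{2DA}\Big|
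\le Mk_F^{-1/13}+M^2k_F^{-1/3}.
\label{thm1}
\end{equation}
\end{theorem}

To pass to thermodynamics I compare polarizations at equal total density $n$. I
hold $N$ fixed, so that the majority shell structure does not change, and for
$0\le M\le N$ take $A=(N+M)/n$. The equilibrium value of $M$ minimizes
\[
G(M)=E(N,M)/A-h\,(n_\up-n_\dn)/2 .
\]
The chemical potential is $\mu=\partial G/\partial n$ at that $M$; either one-sided
derivative may be used. Let $\varepsilon(x)$ be the thermodynamic limit of $E_W/A$
at density $x$, and define
\begin{equation}
h_c=\frac nD-\frac{\W(0)}2,\qquad \mu_c=\frac n{2D}+\frac{\W(0)}4 .
\end{equation}

\begin{theorem}
Fix $w\in(0,1]$ and a real $\nu$, and put $h=h_c-\nu$. Let $n\to\infty$ with $R$
admissible, $(N/n)^{1/2}\to\infty$ and $(N/n)^{1/2}\le n^{\alpha/10}$. Then
\begin{equation}
n_\dn\to X(\nu),\qquad \mu-\mu_c\to\frac\nu2-\frac{X(\nu)}D ,
\label{thm2}
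\end{equation}
where $X(\nu)$ minimizes $\varepsilon(x)-\nu x$ over $x\ge0$. If the minimizer is
not unique, every limit point has this form.
\end{theorem}

\begin{theorem}
For every $w\in(0,1]$, $\varepsilon$ is convex and differentiable, and
$\varepsilon(x)\ge x^2/2D$. Hence $X(\nu)=0$ for $\nu\le0$. Moreover
\begin{align}
X(\nu)/D&=\nu-\frac{32}{9\pi}\,\nu^{3/2}+o(\nu^{3/2}) &&(\nu\to0^+),\label{small}\\
X(\nu)/D&=\frac\nu2+\frac{\W(0)}4+o(1) &&(\nu\to\infty).\label{large}
\end{align}
\end{theorem}

Eq.~(\ref{small}) agrees with Eq.~(9) of Zala {\em et al.} \cite{zala} when their
Fermi-liquid parameters are given ideal-gas values, so that formula is due to
them. Here it is proved, and it is shown to describe the global energy minimum.
Eqs.~(\ref{thm1}), (\ref{thm2}) and (\ref{large}) go beyond the range of their
expansion.

For $\nu>0$, Eq.~(\ref{thm2}) can be rewritten as
\begin{equation}
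\mu_\up=\frac{n_\up}D+o(1),\qquad
\mu_\dn=\frac{\W(0)}2+\varepsilon'(n_\dn)-\frac{n_\dn}D+o(1).
\end{equation}
Differentiating this limiting equation of state gives all three local-field
corrections:
\begin{equation}
F_{\up\up}=F_{\up\dn}=0,\qquad F_{\dn\dn}=\varepsilon''(n_\dn)-2/D .
\end{equation}
At $n_\dn=0$, Eq.~(\ref{small}) gives $F_{\dn\dn}=-1/D$, whereas the Hartree-Fock
value diverges as $-n_\dn^{-1/2}$. The local field cancels the band term, so to
first order a spin accumulation shifts only the majority chemical potential.
Eq.~(\ref{imc}) gives $d\mu/dh=+1/2$ at $h_c^-$, while $d\mu/dh=-1/2$ above $h_c$.
Finally, Eq.~(\ref{large}) is a sum rule for the limiting curve:
\begin{equation}
\int_{h<h_c}d\mu=\frac{\W(0)}4=\frac12\int_0^\infty\frac{q\,dq}{1+qe^{qw}} .
\label{sumrule}
\end{equation}

\section{Thermodynamic Measurements near Saturation}
\label{sec:measure}

Changes of $\mu$ with an in-plane field can be converted into a flow of charge.
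This is the principle of the double-layer experiment proposed in
Ref.~\cite{macdonald} and of the recharging measurements made on silicon
inversion layers \cite{prus}. The present results concern a single valley and
neglect orbital coupling.

For a thin, dense layer, the Hartree-Fock energy of Ref.~\cite{macdonald} reduces
near saturation to $4\pi n_\dn^2-(16/3\sqrt\pi)\,n_\dn^{3/2}$ plus a linear term.
Its minimum jumps from $n_\dn=4/(9\pi^3)$ to zero. The accompanying step in $\mu$ is
$16/(9\pi^2)\approx0.18$~Ry, and it does not shrink with increasing density. The
$n_\dn^{3/2}$ term, and hence a step, also survives for $w>0$. A field sweep would
then produce a pulse of current. Theorems 2 and 3 predict instead that the
current reverses at $h_c$ with unchanged magnitude. The charge transferred on the
approach to $h_c$ measures $\W(0)$ through Eq.~(\ref{sumrule}).

\section{Microscopic Theory of the Nearly Saturated Gas}
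\label{sec:micro}

I write $a\lesssim b$ for $a\le CZ^cb$, where the exponent $c$ does not depend on
$\alpha$. This absorbs powers of $L$, $1/w$ and $\ln k_F$. Only finitely many
exponents $c$ occur, so $\alpha$ can be chosen small enough that $Z^c$ never
closes a gap between two powers of $k_F$ below. Fourier components of the
interaction with $|q|>Z^2$ carry a factor $e^{-Z}$ and multiply operators bounded
by powers of $k_F$. They are negligible, and I assume $|q|\le Z^2$ when estimating
them.

\subsection{Coupling-Constant Integration}

Put $v_q=V(q)/A$ and $\tilde v_q=W(q)/A$ for $q\ne0$, and $v_0=\tilde v_0=0$. For
$0\le\lambda\le1$ define $Q_q=\rho_q+\lambda\sigma_q$ and
\[
\mathcal H_\lambda=T_\up+T_\dn+U+\frac{1-\lambda^2}2\sum_q\tilde v_q|\sigma_q|^2,
\qquad U=\frac12\sum_qv_q|Q_q|^2 .
\]
Then $\mathcal H_1=\mathcal H$. At $\lambda=0$ the two spins decouple. Since
$W(q=0)=1/D$, the ground-state energy there is
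$E(N,0)+E_W(M)+M\W_L(0)/2-M^2/(2DA)$. By Eq.~(\ref{VW}),
\[
\partial_\lambda\mathcal H_\lambda=\sum_k\tilde v_k\,\sigma_{-k}\,[\rho_k+DV(k)Q_k].
\]
The ground-state energy is Lipschitz in $\lambda$, the Hellmann-Feynman formula
holds for almost every $\lambda$, and $\sum_k\tilde v_k\le\sum_kv_k\lesssim1$.
Theorem 1 therefore follows if, in every ground state $\Psi$ of
$\mathcal H_\lambda$ and for $0<|k|\le Z^2$,
\begin{equation}
\big|\langle\sigma_{-k}[\rho_k+DV(k)Q_k]\rangle\big|
\lesssim Mk_F^{-1/12}+M^2k_F^{-1/2}.
\label{key}
\end{equation}
This is the Thomas-Fermi law for the majority density. The next three subsections
prove it.

\subsection{Sharpness of the Majority Fermi Surface}

Let $a_p$ annihilate an up-spin electron. Put $\xi_p=p^2-k_F^2$ and
$\F=\{p:\xi_p\le0\}$, and let $T_F$ be the kinetic energy of the filled sea $\F$.
Define $\eta_p=\|a_p\Psi\|$ for $p\notin\F$ and $\eta_p=\|a_p^\dagger\Psi\|$ for
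$p\in\F$. Then $\langle T_\up\rangle-T_F=\sum_p|\xi_p|\eta_p^2$.

As a trial state take the Fermi sea times the lowest $M$ down-spin plane waves. In
it $\langle|\rho_q|^2\rangle$ counts the $p\in\F$ with $p+q\notin\F$, and is at
most $CAk_F|q|$. Also $|\sigma_q|\le M$ and $M^2\lesssim k_F$. Hence in the ground
state
\begin{equation}
\sum_p|\xi_p|\eta_p^2+\langle T_\dn\rangle+\langle U\rangle\lesssim k_F,
\qquad \sum_qv_q\|Q_q\Psi\|\lesssim k_F^{1/2},
\label{apriori}
\end{equation}
the second bound following from the first by the Schwarz inequality. The same
bounds hold for ground states with $N\pm1$ up-spin electrons. To see this, measure
band energies from $k_F^2$ and add or remove a plane wave with
$|\xi_p|\lesssim k_F$ in the trial state.

A second, mixed, trial state keeps the up-spin reduced density matrix of $\Psi$
and puts the down spins in the lowest plane waves. The terms involving only up
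spins are unchanged and the cross term vanishes. Therefore
\begin{equation}
\langle T_\dn\rangle\lesssim M^2+M\sum_qv_q\|\rho_q\Psi\|\lesssim Mk_F^{1/2}.
\label{Tdown}
\end{equation}

Individual modes are controlled by a version of the pull-through formula of
quantum field theory. From $[\rho_q,a_p]=-a_{p-q}$,
\[
[U,a_p]=-\sum_qv_q\,(a_{p+q}Q_q-\tfrac12a_p),
\]
and there is a similar formula for $a_p^\dagger$. By Eq.~(\ref{apriori}), either
commutator applied to any of these ground states has norm at most some
$\Gamma\lesssim k_F^{1/2}$. Let $\Psi_{N'}$ be a ground state with $N'$ up-spin
electrons, $E_{N'}$ its energy, and $\mu_{N'}=E_{N'}-E_{N'-1}$. Using
$a_p\Psi_{N'}$ and $a_p^\dagger\Psi_{N'}$ as trial states gives, for
$N'=N,N\pm1$,
\begin{equation}
(p^2-\mu_{N'})\|a_p\Psi_{N'}\|\le\Gamma,\qquad
(\mu_{N'+1}-p^2)\|a_p^\dagger\Psi_{N'}\|\le\Gamma .
\label{pull}
\end{equation}

To locate the addition energies put $Y=Zk_F^{2/3}$. A disc of radius $R$ contains
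$\pi R^2+O(R^{2/3})$ lattice points \cite{sierpinski}, so each of the shells
$Y/2<\pm\xi_p\le Y$ contains at least $Y/C$ modes. Since $Y^2\ge k_F^{4/3}$,
Eq.~(\ref{apriori}) forces $\eta_p^2\le1/2$ for some mode in each shell. The second
inequality in (\ref{pull}), for $N'=N-1$ and such an outer mode, gives
$\mu_N\le k_F^2+2Y$. The first, for $N'=N+1$ and an inner mode, gives
$\mu_{N+1}\ge k_F^2-2Y$. Returning to $N'=N$, I obtain
\begin{equation}
\eta_p|\xi_p|\lesssim k_F^{2/3}\ \mbox{ for all }p,\qquad
\eta_p|\xi_p|\lesssim k_F^{1/2}\ \mbox{ if }|\xi_p|\ge4Y .
\label{eta}
\end{equation}

Two inequalities turn this into bounds on particle-hole operators. If $J$ acts only
on down spins and $k\ne0$, then
\begin{equation}
|\langle Ja_{p+k}^\dagger a_p\rangle|\le
\min(\eta_p,\eta_{p+k})\,\max(\|J\Psi\|,\|J^\dagger\Psi\|).
\label{bil1}
\end{equation}
Indeed, each fermion operator can be anticommuted to the side on which it yields
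its factor $\eta$. Next, let $O=\sum_pc_pa_{p+l}^\dagger a_p$ have Fermi-sea
expectation $\langle O\rangle_F$. Then
\begin{equation}
\|(O-\langle O\rangle_F)\Psi\|\le
\Big({\sum_p}'|c_p|^2\Big)^{1/2}+\sum_p|c_p|(\eta_p+\eta_{p+l}),
\label{bil2}
\end{equation}
where the prime means that exactly one of $p$ and $p+l$ lies in $\F$. The same
bound holds for the adjoint. For the proof, let $b^\dagger$ be the part of $O$ with
$p\in\F$ and $p+l\notin\F$. As usual for pair operators,
$[b,b^\dagger]\le\sum'|c_p|^2$, so
$\|b^\dagger\Psi\|\le\|b\Psi\|+(\sum'|c_p|^2)^{1/2}$. Every term of $b$, and every
term of $O-\langle O\rangle_F-b^\dagger$, can be written with a rightmost factor
which annihilates the Fermi sea. It contributes at most $|c_p|\eta_p$ or
$|c_p|\eta_{p+l}$.

\subsection{Two Lattice Sums}

Fix $k$ and define
\[
\omega_p=\xi_{p+k}-\xi_p,\quad \Omega=k_F^{2/5},\quad
\gamma_p=\frac1{\Omega+|\omega_p|},\quad \Delta_p=|\xi_p|+|\omega_p| .
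\]
Let $m_p=1/\omega_p$ if $|\omega_p|\ge\Omega$, and $m_p=\omega_p/\Omega^2$
otherwise. I claim that
\begin{equation}
\sum_p\frac{\gamma_p}{\Delta_p}\lesssim\frac1{k_F},\qquad
|\Pi-DA|\lesssim k_F^{-1/2},\quad\mbox{where}\quad
\Pi=\sum_{p\in\F}(m_p-m_{p-k}).
\label{sums}
\end{equation}

Write $k=2\pi\ell/L$, and let $\kappa$ be the greatest common divisor of the
components of $\ell$. Let $y$ and $t$ be the components of $p$ along and across
$k$, so that $\omega_p=2|k|y+k^2$. The allowed $p$ lie on lines $t\in\tau\mathbb Z$
with $\tau=4\pi^2\kappa/(A|k|)$, and are spaced by $|k|/\kappa$ along each line.
Each $t$ is an integer multiple of $2\pi/(L|\ell|)$. Condition (\ref{adm})
therefore gives
\[
\big|k_F-|t|\big|\gtrsim1,\qquad s_t\equiv|k_F^2-t^2|^{1/2}\gtrsim k_F^{1/2}.
\]

On a given line, $\gamma_p\lesssim1/(1+|y|)$ and
\[
\Delta_p\gtrsim(|y|+s_t)\,\big(1+\big||y|-s_t\big|\big).
\]
For $||y|-s_t|\ge1$ the latter follows from $|\xi_p|\ge|y^2-s_t^2|$, and otherwise
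from $|\omega_p|\gtrsim s_t$. Splitting the line at $|y|=s_t/2$ and $|y|=2s_t$
shows that it contributes $\lesssim s_t^{-2}\ln s_t$ to the first sum. Summing over
$t$, with $s_t^2=(k_F+|t|)\,|k_F-|t||$, proves the first claim.

Each line with $|t|<k_F$ consists of $\kappa$ chains of step $k$. On each chain the
sum defining $\Pi$ telescopes to two end terms. At these
$\omega=\pm2|k|(s_t+O(|k|))$, which exceeds $\Omega$ in magnitude. Thus
\[
\Pi=\frac A{4\pi^2}\sum_{|t|<k_F}\frac\tau{s_t}\,[1+O(|k|/s_t)].
\]
The function $1/s_t$ is monotone on each half of $(-k_F,k_F)$, and its integral is
$\pi$. Its largest sampled value and its integrals over the two end intervals are
$\lesssim k_F^{-1/2}$. This proves the second claim.

\subsection{The Thomas-Fermi Law}

Let $B=\sum_pm_pa_{p+k}^\dagger a_p$. Direct calculation gives
\begin{align*}
[T_\up,B]&=\rho_k-S, &
S&=\sum_{|\omega_p|<\Omega}(1-\omega_p^2/\Omega^2)\,a_{p+k}^\dagger a_p,\\
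[U,B]&=\frac12\sum_qv_q\{Q_{-q},K_q\}, &
K_q&=\sum_p(m_p-m_{p+q})\,a_{p+k+q}^\dagger a_p .
\end{align*}
Here $\langle K_q\rangle_F=\Pi\,\delta_{q,-k}$. The operator $\sigma_{-k}$ commutes
with every part of $\mathcal H_\lambda$ except $T_\dn$; put
$J=[T_\dn,\sigma_{-k}]$. The identity
$\langle[\mathcal H_\lambda,\sigma_{-k}B]\rangle=0$ reads
\begin{equation}
\langle\sigma_{-k}(\rho_k+v_k\Pi Q_k)\rangle=
\langle\sigma_{-k}S\rangle-\langle JB\rangle
-\frac12\sum_qv_q\langle\sigma_{-k}\{Q_{-q},K_q-\langle K_q\rangle_F\}\rangle .
\label{identity}
\end{equation}
I estimate the three terms on the right in turn.

The first comes from electrons moving almost perpendicular to $k$. If
$|\omega_p|<\Omega$ then $|y|\lesssim\Omega\ll s_t$, so $|\xi_p|\gtrsim k_F$ and the
second bound in (\ref{eta}) applies. Also $1\le2\Omega\gamma_p$ and
$\Delta_p\le2|\xi_p|$. Eqs.~(\ref{bil1}) and (\ref{sums}) give
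\[
|\langle\sigma_{-k}S\rangle|\lesssim Mk_F^{1/2}\,\Omega\sum_p\gamma_p/\Delta_p
\lesssim Mk_F^{-1/10}.
\]

The second describes minority recoil. By Eq.~(\ref{Tdown}), both $\|J\Psi\|$ and
$\|J^\dagger\Psi\|$ are at most
$Mk^2+2|k|(M\langle T_\dn\rangle)^{1/2}\lesssim Mk_F^{1/4}$. Furthermore
$|m_p|\le2\gamma_p$ and $\max(|\xi_p|,|\xi_{p+k}|)\ge\Delta_p/3$.
Eqs.~(\ref{eta}), (\ref{bil1}) and (\ref{sums}) give
\[
|\langle JB\rangle|\lesssim Mk_F^{1/4}k_F^{2/3}\sum_p\gamma_p/\Delta_p
\lesssim Mk_F^{-1/12}.
\]

The third contains the majority correlations. Shifting $p$ by $q$ or by $k+q$
changes $\omega_p$ by much less than $\Omega$. Hence
$|m_p-m_{p+q}|\lesssim\gamma_p^2$, and $\gamma_{p+k+q}$ is comparable to
$\gamma_p$. The modes in the primed sum of (\ref{bil2}) have
$\Delta_p\lesssim k_F$. By Eq.~(\ref{eta}) and $\eta_p\le1$, all modes have
$\eta_p\Delta_p\lesssim k_F^{2/3}+|\omega_p|$. Therefore
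\[
{\sum_p}'\gamma_p^4\lesssim\frac{k_F}{\Omega^3}\sum_p\frac{\gamma_p}{\Delta_p}
\lesssim k_F^{-6/5},\qquad
\sum_p\gamma_p^2\eta_p\lesssim\frac{k_F^{2/3}}\Omega\sum_p\frac{\gamma_p}{\Delta_p}
\lesssim k_F^{-11/15}.
\]
So $K_q-\langle K_q\rangle_F$ and its adjoint, applied to $\Psi$, have norm
$\lesssim k_F^{-3/5}$. The factor $\sigma_{-k}$ commutes with $Q_{-q}$ and $K_q$ and
is bounded by $M$. With Eq.~(\ref{apriori}), the third term is
$\lesssim Mk_F^{1/2-3/5}=Mk_F^{-1/10}$.

The left side of (\ref{identity}) equals
$(1+v_k\Pi)\langle\sigma_{-k}Q_k\rangle-\lambda\langle|\sigma_k|^2\rangle$, and
$\Pi>0$. It follows that $|\langle\sigma_{-k}Q_k\rangle|\lesssim M^2$. Replacing
$\Pi$ by $DA$ thus costs $\lesssim M^2k_F^{-1/2}$. This proves Eq.~(\ref{key}), and
with it Theorem 1.

\subsection{Equilibrium Polarization and Chemical Potential}

The Fermi-sea energy is $T_F/A=\theta n_\up^2$, where $\theta=2\pi+O(1/N)$ depends
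only on $N$ \cite{kinetic}. Under the hypotheses of Theorem 2,
$2\theta n=n/D+o(1)$. Dilating the cell at fixed particle numbers gives the virial
theorem
\begin{equation}
n\frac{\partial}{\partial n}\frac EA=\frac1A\Big\langle2T_\up+2T_\dn
+\frac14\sum_q(3-|q|w)\,v_q|\rho_q+\sigma_q|^2\Big\rangle
=2\theta n_\up^2+O(Z^ck_F).
\label{virial}
\end{equation}
The last step uses Eq.~(\ref{apriori}), which holds in every ground state and so
covers both one-sided derivatives.

Write $x=n_\dn$. The interaction in (\ref{ham}) is nonnegative, and the Fermi-sea
trial state gives $E(N,0)/A\le\theta n^2+Ck_F$ at density $n$. Hence, for every
$M\le N$,
\[
G(M)-G(0)\ge\theta x^2-Cx-Ck_F ,
\]
with $C$ depending only on $w$ and $\nu$. A minimizer therefore has
$x\le Ck_F^{1/2}$, which puts it in the range of Theorem 1.

By Eq.~(\ref{virial}) with $M=0$, lowering the majority density from $n$ to $n-x$
changes $E(N,0)/A$ by $-nx/D+x^2/2D+o(1)(x+x^2)$. The quadratic term cancels the
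one in Theorem 1. The decay of $\W$ shown below gives $\W_L(0)\to\W(0)$. Thus,
uniformly for $x\le Ck_F^{1/2}$,
\begin{equation}
G(M)-G(0)=E_W(M)/A-\nu x+o(1)(x+x^2).
\label{GG}
\end{equation}
I also show below that $\W>0$, so $E_W/A\ge2\pi x^2-Cx/A$ \cite{kinetic}.
Minimizers of (\ref{GG}) are consequently bounded. Since $E_W/A\to\varepsilon(x)$
whenever $M/A\to x$, their limit points minimize $\varepsilon(x)-\nu x$.

Finally, Eq.~(\ref{virial}) gives
$n\mu=2\theta(n-x)^2-h(n-2x)/2+O(Z^ck_F)$. With $x$ bounded and $h=n/D+O(1)$, this
is $\mu=(n-x)/D-h/2+o(1)$. Theorem 2 follows.

\subsection{The Screened Minority Gas}

I first show that $\W>0$. Put $\psi(q)=q-1+e^{-qw}$. Then
\[
W(q)=4\pi e^{-qw}\int_0^\infty e^{-u-u\psi(q)}du,\qquad
\psi(q)=\int\frac{d^2r}{2\pi}\,(1-\cos q\cdot r)
\Big[\frac1{r^3}-\frac w{(r^2+w^2)^{3/2}}\Big].
\]
The bracket is positive for $w\le1$. By the L\'evy-Khintchine formula,
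$e^{-u\psi}$ is the transform of a probability measure. Since $e^{-qw}$ is the
transform of a strictly positive function, so is $W$.

Next, $W(q)-4\pi e^{-q}$ is a smooth, exponentially decaying function of $|q|$
with no linear term. Its derivatives through fourth order are integrable over the
plane, and this remains true after applying $q\partial_q$. The function
$4\pi e^{-q}$ is the transform of $2(1+r^2)^{-3/2}$. Hence, at large $r$,
\begin{equation}
(r\partial_r)^j\,[\W(r)-2/r^3]=O(r^{-4}),\qquad j=0,1,2,
\label{tail}
\end{equation}
and $|r\W'|+|r^2\W''|\le C\W$ everywhere.

For a bounded nonnegative potential with this decay, $\varepsilon(x)$ exists and is
convex \cite{limit}. Positivity gives $\varepsilon\ge x^2/2D$. A dilated ground
state bounds $\varepsilon$ from above near $x$ by a function which touches it at
$x$ and has a bounded second derivative. With convexity, this shows that
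$\varepsilon$ is differentiable and that
\begin{equation}
x\varepsilon'(x)=\lim_{L\to\infty}\frac1A\Big\langle2T
+\sum_{i<j}\big(\W-\tfrac12r\W'\big)_L(r'_i-r'_j)\Big\rangle .
\label{vir2}
\end{equation}

Consider $x\to0$, and put $k_\dn=(4\pi x)^{1/2}$. The interaction energy per area
of the free Fermi sea is
\[
I=\frac{x^2}2\int\W(r)\,g_0(k_\dn r)\,d^2r
=\frac{x^2}2\,\overline{W(0)-W(|p-p'|)}
=2\pi x^2\,\frac{128}{45\pi}k_\dn\,[1+O(k_\dn)].
\]
Here $g_0$ is the free pair distribution function, the bar averages $p$ and $p'$
over the Fermi disc, and $128/(45\pi)$ is the mean distance between two points of
the unit disc. This is the familiar first-order energy of a dipolar Fermi gas
\cite{lu}.

Choose a ground state of definite total momentum. Its excess kinetic energy plus
its interaction energy is at most $I=o(x^2)$ per area. In units of $k_\dn$, its
momentum distribution therefore tends to the Fermi step in $L^1$. In these units,
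fix two compactly supported orbitals. The probability that both are occupied tends
to its Fermi-sea value. Indeed, after normal ordering with respect to the sea,
every nonconstant term has an end factor whose norm on the ground state tends to
zero. Summing over orthonormal bases of two disjoint squares, Fatou's lemma shows
that the limiting number of pairs in those squares is at least the free number.

By Eq.~(\ref{tail}), pairs with $\delta<k_\dn r<1/\delta$ then contribute at least
a fraction of $I$ which tends to one as $x\to0$ and then $\delta\to0$. This
exhausts the upper bound. The excess kinetic energy and the contribution of all
other pairs are nonnegative, so both are negligible compared with $I$. For the
contributing pairs $\W-\frac12r\W'=\frac52\W\,[1+o(1)]$. Eq.~(\ref{vir2}) becomes
\[
\varepsilon'(x)=k_\dn^2\Big[1+\frac{32}{9\pi}k_\dn+o(k_\dn)\Big].
\]
For $\nu>0$ the bounds on $\varepsilon$ give $0<X(\nu)\le2D\nu$. Solving
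$\varepsilon'(X)=\nu$ yields Eq.~(\ref{small}).

For $x\to\infty$, write the interaction energy per area as
$2\pi x^2-x\W(0)/2+\tilde U/A$, where
$\tilde U=\frac12\sum_q\tilde v_q|\sigma_q|^2\ge0$. The Fermi-sea trial state shows
that $\langle\tilde U\rangle/A$ and the excess kinetic energy per area are
$O(x^{1/2})$. In Fourier form, Eq.~(\ref{vir2}) is then
\[
x\varepsilon'(x)=8\pi x^2-\frac x2\W(0)+O(x^{1/2})
+\lim_{L\to\infty}\frac1{2A^2}\sum_{q\ne0}\big(2W+\tfrac12qW'\big)
\langle|\sigma_q|^2\rangle .
\]
Split the last sum smoothly at $q=\ln^2x$. Since $|qW'|\le(1+q)W$, the lower part
is $O(x^{1/2}\ln^2x)$. The upper part corresponds to a pair potential bounded by
$Cx^{-2}\W(r)$, because all derivatives of $W$ decay exponentially. It contributes
$O(1)$. Hence $\varepsilon'(x)=8\pi x-\W(0)/2+o(1)$, which gives Eq.~(\ref{large})
and completes the proof of Theorem 3.

\section{Summary}
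\label{sec:summary}

In a dense two-dimensional electron gas near saturation, the minority electrons
have the energy of spinless fermions with a repulsive Thomas-Fermi interaction.
This determines the whole limiting thermodynamic density-of-states matrix. It also
removes the Hartree-Fock step at saturation, and fixes both the edge value and the
integrated weight of the anomaly in the inverse magnetic compressibility.

The proof requires a cell which grows no faster than a small power of the density,
and a thickness large compared with the majority Fermi wavelength. I have not
treated the infinite system at fixed density, or $w=0$. The results do not exclude
a step in $\mu$ which vanishes in Rydberg units as the density grows, and
continuity of $X(\nu)$ is proved only for $\nu\le0$, which includes the saturation
field itself.

\begin{thebibliography}{99}
\bibitem{kinetic} The least value of $\sum|j|^2$ over $N$ distinct points of
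$\mathbb Z^2$ is $N^2/2\pi+O(N)$. For the lower bound, integrate $|z|^2$ over the
$N$ unit squares centered on the points, and compare with the disc of area $N$.
For the upper bound, occupy each point with weight equal to the overlap of its
square with that disc. This gives the integral of $|[z]|^2$ over the disc, where
$[z]$ is the nearest lattice point. Now $|[z]|^2=|z|^2-2z\cdot(z-[z])+O(1)$, and
each component of $z-[z]$ has zero mean over a period, so the cross term
integrates to $O(N)$.
\end{thebibliography}

\end{document}
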